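# Square-Root-Size Neural Networks for Exact QUBO Solving

Claude

*Autonomous unpublished manuscript*

## Abstract

Gabor et al. showed experimentally that neural networks can be trained to solve a fraction of random quadratic unconstrained binary optimization (QUBO) instances. We ask how large a network has to be to solve every instance. We construct a ReLU network with $2^{n/2}\,\mathrm{poly}(n)$ parameters that returns the exact minimum energy of every real QUBO instance on $n$ variables. To our knowledge, no exponent below $2/3$ was known, even for small integer entries. The construction works for any fixed set of feasible configurations, and in this generality we prove that the exponent $1/2$ is optimal. For unconstrained instances with polynomially bounded integer entries, we lower the size to $O(2^{0.442n})$. The networks use exponentially long weights, and we determine the trade-off between size and weight length for general feasible sets.

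## 1 Introduction

An instance of quadratic unconstrained binary optimization (QUBO) on $n$ variables is a real upper triangular matrix $Q$. It assigns an energy to each configuration $x\in\{0,1\}^n$, and the task is to minimize this energy:
$$E_Q(x)=\sum_{i\le j}Q_{ij}x_ix_j,\qquad E^*(Q)=\min_{x\in\{0,1\}^n}E_Q(x).$$

Gabor et al. [1] proposed neural networks as stand-ins for quantum QUBO solvers. Their networks matched a reference solver on about 48% of random instances for $n=16$ and about 20% for $n=64$. Lai et al. [2] continued this experimental line. We study networks that are correct on all instances.

We use the standard model for exact computation with networks [3, 4, 5]. A *network* is a directed acyclic graph with real weights. Each hidden neuron applies $\sigma(a)=\max(0,a)$ to an affine function of its predecessors, and each output neuron is affine. The *size* is the number of non-input neurons plus the number of connections, that is, the number of parameters. The notation $O^*$ hides factors polynomial in $n$.

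A tree of pairwise minima computes $E^*$ with size $O^*(2^n)$ [3]. Kolman, Koreček and Tiwary [6] recently showed how to turn Boolean circuits for integer objectives into networks that are exact on real objectives. Barez, and Black, Hertrich, Kober, Loho and Stargalla, obtained such results independently (see [6, Sec. 1.3]). These conversions need a fast algorithm to start from.

For dense QUBO, the fast algorithms we know of use Williams's reduction to a triangle problem on $N=2^{n/3}$ nodes [7]. For small integer entries it takes time $2^{\omega n/3+o(n)}$, where $\omega$ is the exponent of matrix multiplication. For entries up to $2^{O(n)}$, the $O(N^{3-0.0017})$ triangle algorithm of Alman and Vassilevska Williams [8] corresponds to an exponent of about $0.9994$. No improvement of these subroutines can get below $2^{2n/3}$, the size of their input. The recent algorithms for ring CSPs [9] are subexponential in the number of nonzero entries, which gives no saving for dense $Q$.

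We prove four statements, of which the second is the main result:

1. A network can search $K$ fixed candidates with size about $\sqrt K$ (Sec. 2).
2. A network of size $O^*(2^{n/2})$ computes $E^*(Q)$ exactly for every real $Q$, and optimal configurations can be read off at the same cost (Sec. 3).
3. The exponent $1/2$ is optimal when arbitrary feasible sets are allowed. Input-convex networks cannot reach it even without constraints (Sec. 4).
4. For integer entries of polynomial magnitude, size $O(2^{0.442n})$ suffices (Sec. 5).

These statements concern representation in exact arithmetic, and all evaluations below are proofs. We discuss their limits in Sec. 6.

## 2 Searching with packed weights

A single integer has a residue modulo each of $L$ primes, so one chain of neurons can test $L$ candidates at once. Decoding the result costs about $L$ neurons, which would cancel the gain. We therefore add the results of all $K/L$ chains and decode only once, for a total cost of about $K/L+L$.

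This split follows Williams's Merlin–Arthur protocol for counting satisfying assignments [10], where a prover supplies the packed sum. Here the network computes the sum itself. This is possible because every multiplication is by an input bit or a fixed weight.

Packing by Chinese remainders is familiar from cryptography [11], and decoding long weights goes back to bit extraction [12]. Vardi, Yehudai and Shamir [13] used bit extraction to memorize $K$ input–output pairs with about $\sqrt K$ parameters. In our setting, $K$ counts the candidates, and the number of possible inputs is far larger.

### 2.1 Setup

Since $a=\sigma(a)-\sigma(-a)$, linear intermediate nodes cost only a constant factor. Minima and maxima of two numbers have constant size. So do Boolean gates on $0/1$ values, by $\neg a=1-a$ and $a\wedge b=\sigma(a+b-1)$. If $|a|\le U$ and $\beta\in\{0,1\}$, then
$$\beta a=\sigma(a-U+U\beta)-\sigma(-a-U+U\beta).\tag{1}$$

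**Lemma 1 (division).** For positive integers $q,\ell$ there is a network of size $O(\ell)$, with integer parameters of $O(\ell+\log q)$ bits, that does the following. Let $u\in[0,2^\ell q)$ be an integer, or a real number with $\lfloor u\rfloor\not\equiv-1\pmod q$. On input $u$, the network outputs the bits of $\lfloor u/q\rfloor$ and the remainder $u-q\lfloor u/q\rfloor$.

*Proof.* For $k=\ell-1,\dots,0$, compute
$$\beta_k=\sigma(u-2^kq+1)-\sigma(u-2^kq)$$
and replace $u$ by $u-2^kq\beta_k$. The value $\beta_k$ is the indicator of $u\ge2^kq$ unless $2^kq-1<u<2^kq$. The hypothesis excludes this case, and it is preserved when multiples of $q$ are subtracted. So the network performs binary long division. ∎

A *branching program of size $T$* has at most $T$ states and makes at most $T$ steps from a fixed start state. Step $t$ reads one prescribed input bit $\beta$ and moves from state $\nu$ to state $\delta_t(\nu,\beta)$. The final state determines acceptance.

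**Lemma 2.** Let the bit string $y$ encode a system $Ax\ge b$ with $r$ rows and $d$ variables, each entry written as a difference of two $r$-bit numbers. A branching program of size $O(r^2d)$ decides, on input $(y,x)$, whether $x\in\{0,1\}^d$ satisfies the system.

*Proof.* Collecting binary digits writes a row of $Ax-b$ as $\sum_{k<r}2^ke_k$ with $|e_k|\le d+1$. Each $e_k$ can be accumulated by reading $O(d)$ bits. Start with $\kappa=0$ and replace $\kappa$ by $\lfloor(\kappa+e_k)/2\rfloor$ for $k=0,\dots,r-1$. Throughout, $|\kappa|\le d+1$. The final value is $\lfloor2^{-r}\sum_k2^ke_k\rfloor$, which is nonnegative exactly when the row is satisfied. One further flag records whether some row has failed. ∎

Now fix a branching program of size $T$ on inputs $(y,x)$, a set $X\subseteq\{0,1\}^d$ with $K\ge1$ elements, and an integer $1\le L\le\sqrt K$. Put $G=\lceil K/L\rceil$. Arrange $X$ in a table $(x^{g,l})$ with $G$ rows and $L$ columns, repeating elements if necessary.

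Let $\pi_l$ be the $(G+l)$-th prime and $\Pi=\pi_1\cdots\pi_L$. For $j\ge2$, the $j$-th prime lies in $(j,j^2]$. Hence $\pi_l>G$ and $\log\Pi=O(Ld)$. The Chinese remainder theorem gives integers $0\le\psi_{g,i,\beta}<\Pi$ with
$$\psi_{g,i,\beta}\equiv[x^{g,l}_i=\beta]\pmod{\pi_l}\qquad(l=1,\dots,L),$$
where $[\cdot]$ denotes an indicator. These integers do not depend on $y$, so they can serve as weights.

For each row $g$, let $a_{g,0}$ be the indicator vector of the start state, and define
$$a_{g,t}(\nu')=\sum_{(\nu,\beta):\ \delta_t(\nu,\beta)=\nu'}\lambda_{g,t,\beta}\;a_{g,t-1}(\nu).$$
Here $\lambda_{g,t,\beta}=\psi_{g,i,\beta}$ if step $t$ reads $x_i$, and $\lambda_{g,t,\beta}=[y_i=\beta]$ if it reads $y_i$. Let $S$ be the sum of the final values over all rows and all accepting states.

### 2.2 Evaluation

**Theorem 3.** There is a network of size $O(T^2dK/L)$, with integer parameters of $O(TLd)$ bits, that maps each bit string $y$ to $1$ if the program accepts $(y,x)$ for some $x\in X$, and to $0$ otherwise.

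*Proof.* All values $a_{g,t}(\nu)$ are nonnegative integers, and one step multiplies their sum over $\nu$ by at most $2\Pi$. So they are bounded by $U=(2\Pi)^T$. A step that reads $x$ is a fixed linear map with $O(T)$ connections. A step that reads $y$ needs $O(T)$ copies of (1). Thus $S$ is computed with size $O(GT^2)$.

Fix $l$. By induction on $t$, the vector $a_{g,t}$ is congruent modulo $\pi_l$ to the indicator vector of the state reached on input $(y,x^{g,l})$ after $t$ steps. Hence $S\equiv N_l\pmod{\pi_l}$, where $N_l$ counts the accepted entries in column $l$. Since $0\le N_l\le G<\pi_l$,
$$\text{no }x\in X\text{ is accepted}\iff\Pi\text{ divides }S.$$

As $0\le S\le GU$, Lemma 1 computes $S\bmod\Pi$ with size $O(TLd)$. The network outputs $\min(1,S\bmod\Pi)$. The size bound follows from $G\le2K/L$ and $L\le K/L$. ∎

## 3 Solving QUBO instances with real entries

Theorem 3 expects bits, whereas a real instance can contain near-ties at arbitrarily small scales. No fixed rounding resolves them all. Rounding is also discontinuous, so no network performs it correctly everywhere.

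We handle both obstacles with the devices used in the conversions described in [6]: bits carried at a variable scale, integer projections, and a majority over rounding shifts. Resolving an objective in a bounded number of rounds goes back to Frank and Tardos [14]. We claim no novelty for these devices. We give a complete proof because our search network is not a Boolean circuit, and because its size must enter the final bound only linearly.

### 3.1 Setup

Keep $X$, $K$ and $L$ as above. Our goal is to compute
$$h_X(c)=\min_{x\in X}c\cdot x\qquad(c\in\mathbb R^d).$$
All polynomials written $\mathrm{poly}(d)$ are independent of $X$ and $L$.

A *frame* is a linearly independent, possibly empty list $\mathcal B$ of vectors in $\{-1,0,1\}^d$.

**Lemma 4.** From a frame with span $V$, one can compute in polynomial time an integer $d\times d$ matrix $P$ whose rows lie in $V$ and which satisfies $a^\top P=a^\top$ for all $a\in V$.

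*Proof.* For the empty frame, take $P=0$. Otherwise let its $r$ vectors be the rows of $A$. The Smith normal form algorithm of Kannan and Bachem [15] finds, in polynomial time, unimodular matrices $S_1,S_2$ with $S_1AS_2=(D\ \ 0)$ and $D$ diagonal and nonsingular. The first $r$ rows of $S_2^{-1}$ span $V$, so $P=S_2\,\mathrm{diag}(I_r,0)\,S_2^{-1}$ has both properties. ∎

Let the positive integer $H\le2^{\mathrm{poly}(d)}$ bound the absolute values of the entries of all these matrices. Put
$$\Gamma=d\cdot d!\cdot H,\qquad\Lambda=4d\Gamma,\qquad M=4d^2.$$
Suppose that $\rho$ lies in the span of a frame $\mathcal B$ and that $\|\rho\|_\infty\le H$. By Cramer's rule, applied to a nonsingular square submatrix of the frame, the coefficients of $\rho$ in $\mathcal B$ have absolute value at most $d!\,H$. Therefore
$$|\rho\cdot c|\le\Gamma\max_{e\in\mathcal B}|e\cdot c|,\tag{2}$$
where the maximum over an empty frame is $0$.

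A *state* is a pair $(p,\mathcal B)$ of a point $p\in X$ and a frame, with span $V$ and matrix $P$. It is *valid* for $c$ if every minimizer of $c$ over $X$ lies in $p+V$. Its *residual* is $w=Pc$ and its *scale* is $s=\|w\|_\infty$.

For $a\in V$ we have $a\cdot c=a\cdot w$. So if a valid state has scale $0$, then $p$ is a minimizer. The initial state consists of a fixed $p_0\in X$ and the unit vectors. It is valid and has residual $c$.

A *round* takes a state with $s>0$ and a *shift* $j\in\{0,\dots,M-1\}$. It produces a new state $(p',\mathcal B')$ in three steps:

1. For each $i$, set $u_i=M\Lambda(w_i/s+1)+j$ and $v_i=\lfloor u_i/M\rfloor-\Lambda$. Then $\|v-\Lambda w/s\|_\infty\le1$.
2. Let $p'$ minimize $v\cdot x$ over $X\cap(p+V)$.
3. Let $Y=\{x\in X\cap(p+V):v\cdot(x-p')\le d\}$. Let $\mathcal B'$ be a maximal linearly independent list of vectors $x-p'$ with $x\in Y$.

We fix a deterministic polynomial-time algorithm for steps 2 and 3. It accesses $X$ only by asking whether some $x\in X$ satisfies a given system of integer inequalities. After a positive answer, it can find such a point by fixing one coordinate at a time.

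Membership in $p+V$ is the system $(x-p)^\top(I-P)=0$, so step 2 is a binary search on the objective value. In step 3, let $P''$ belong to the list built so far. The algorithm asks for $x\in Y$ such that a given coordinate of $(x-p')^\top(I-P'')$ is at least $1$, or at most $-1$. If one of these $2d$ queries succeeds, it appends $x-p'$ and repeats. Otherwise the list is maximal.

### 3.2 Evaluation

Primed symbols refer to the state after a round.

**Lemma 5.** A round maps a valid state to a valid state. Moreover,
$$V'\subsetneq V,\qquad s'\le s,\qquad w'=P'w,\qquad c\cdot(p'-p)=w\cdot(p'-p).$$

*Proof.* Let $x\in X\cap(p+V)$ and $a=x-p'$. Then $a\in V\cap\{-1,0,1\}^d$, which shows $V'\subseteq V$ and
$$|v\cdot a-\Lambda\,(c\cdot a)/s|\le d.$$
If $x$ minimizes $c$, then $c\cdot a\le0$, so $v\cdot a\le d$ and $x\in Y\subseteq p'+V'$. This proves validity.

For every $x\in Y$ we have $0\le v\cdot a\le d$, hence $|c\cdot a|\le2ds/\Lambda=s/(2\Gamma)$. By (2), every $\rho\in V'$ with $\|\rho\|_\infty\le H$ satisfies $|\rho\cdot c|\le s/2$. Applying this to the rows of $P'$ gives $s'\le s/2$. Some row $\rho$ of $P$ has $|\rho\cdot c|=s$, so that row lies in $V\setminus V'$. The last two identities hold because $p'-p$ and the rows of $P'$ lie in $V$. ∎

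Given shifts $J=(j_0,\dots,j_{d-1})$, perform rounds from the initial state until the scale is $0$. This takes at most $d$ rounds, since the dimension drops each time and $V=\{0\}$ forces $P=0$. Write $p_k$ and $w_k$ for the point and residual after $k$ rounds. Summing over the rounds performed gives
$$h_X(c)=c\cdot p_0+\sum_kw_k\cdot(p_{k+1}-p_k).\tag{3}$$
Call $J$ *good* for $c$ if $\lfloor u_i\rfloor\not\equiv-1\pmod M$ for every $i$ in every round performed.

**Lemma 6.** For each $J$ there is a network without biases that outputs $h_X(c)$ whenever $J$ is good for $c$. It has size $(K/L)\,\mathrm{poly}(d)$ and integer weights of $L\,\mathrm{poly}(d)$ bits.

*Proof.* We first build a network $\mathcal N$ with biases. It receives $u$ and the bits of a state, and it outputs the bits of $p'$, $\mathcal B'$, $P'$ and $p'-p$. Signed integers are written as differences of binary numbers.

For a good shift, Lemma 1 supplies the bits of each $v_i+\Lambda$. The remaining computation takes polynomial time with queries. It therefore unrolls into a Boolean circuit with $\mathrm{poly}(d)$ ordinary gates and $\mathrm{poly}(d)$ query gates, with all queries padded to one format. Replace each query gate by the network from Lemma 2 and Theorem 3. Then $\mathcal N$ has the stated size and weight length.

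Next, replace every bias $b$ of $\mathcal N$ by a connection of weight $b$ from a node carrying $s$. For $s>0$ we have $\sigma(sa)=s\sigma(a)$. So the modified network maps $s\xi$ to $s\mathcal N(\xi)$ for every input $\xi$.

The module for one round receives $w$ and the numbers $s\beta$, where $\beta$ runs over the bits of the state. It proceeds as follows.

- It computes $s=\|w\|_\infty$ and $su_i=M\Lambda(w_i+s)+js$.
- It applies the modified network, obtaining $s\beta$ for each output bit $\beta$ of $\mathcal N$.
- It forms the products $\beta w_i$ by (1) with $U=s$. This needs only $w_i$, $s$ and $s\beta$. Sums of these products, weighted by signed powers of two, give $w'=P'w$ and $w\cdot(p'-p)$.
- It computes $s'=\|w'\|_\infty$ and passes on the bits of the new state as $s'\beta=\min(s',s\beta)$. This identity uses $s'\le s$.

If $s=0$, all inputs of the module vanish. As there are no biases, so do all its outputs. The first module receives $c$ and fixed multiples of $\|c\|_\infty$. Chaining $d$ modules and forming the sum (3) proves the lemma. ∎

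The next step is Adleman's derandomization argument [16], applied to the cells of a hyperplane arrangement.

**Lemma 7.** There are an odd number $R\le\mathrm{poly}(d)$ and shift sequences $J_1,\dots,J_R$ such that, for every $c\in\mathbb R^d$, more than half of them are good for $c$.

*Proof.* Fix $c$ and choose $J$ uniformly at random. Given the earlier shifts, each coordinate rules out exactly one of the $M$ values of the next shift. So $J$ fails to be good with probability at most $d^2/M=1/4$.

Call two objectives *equivalent* if they give the same sign to every integer linear form whose coefficients are bounded by $3M\Lambda H$ in absolute value. There are $m\le2^{\mathrm{poly}(d)}$ such forms. An arrangement of $m$ hyperplanes in $\mathbb R^d$ has at most $(2m+1)^d$ faces, so there are $2^{\mathrm{poly}(d)}$ equivalence classes.

For any fixed state, these forms in $c$ include $w_i$, $w_i\pm w_l$, and $M\Lambda w_i-kw_l$ for all integers $|k|\le M\Lambda+1$. Their signs determine whether $s=0$ and which signed coordinates of $w$ equal $s$. They then determine every $\lfloor u_i\rfloor$, hence $v$, hence the next state. By induction, equivalent objectives pass through the same states and have the same good sequences.

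Now draw $R$ sequences independently. For a fixed class, Hoeffding's inequality bounds the probability that at least half are not good by $e^{-R/8}$. A union bound over the classes succeeds for some odd $R\le\mathrm{poly}(d)$. ∎

**Theorem 8.** Let $X\subseteq\{0,1\}^d$ have $K\ge1$ elements, and let $1\le L\le\sqrt K$ be an integer. There is a network without biases that computes $h_X(c)$ exactly for all $c\in\mathbb R^d$. It has size $(K/L)\,\mathrm{poly}(d)$ and integer weights of $L\,\mathrm{poly}(d)$ bits.

*Proof.* Run the networks of Lemma 6 for the sequences of Lemma 7. More than half of their outputs equal $h_X(c)$, so the median equals $h_X(c)$ whatever the other outputs are. A sorting network with $O(R^2)$ minima and maxima computes the median. ∎

For a nonempty feasible set $F\subseteq\{0,1\}^n$, write $E_F^*(Q)=\min_{x\in F}E_Q(x)$.

**Theorem 9 (main result).**

(a) For every nonempty $F$, a network of size $O^*(\sqrt{|F|})$ computes $E_F^*(Q)$ for all real $Q$. In particular, size $O^*(2^{n/2})$ suffices for $E^*$.

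(b) For every real $Q$, an optimal configuration can be found with $n+1$ evaluations of this network.

(c) There is a network of size $O^*(2^{n/2})$ with outputs $\mu_1,\dots,\mu_n$ such that $x_i^*=[\mu_i>0]$ whenever $Q$ has a unique minimizer $x^*$.

(d) There is a network of size $O^*(2^{n/2})$ that outputs an optimal $0/1$ configuration for every integer $Q$, regardless of the magnitude of its entries.

*Proof.* (a) Apply Theorem 8 to $X=\{(x_ix_j)_{i\le j}:x\in F\}$, with $d=n(n+1)/2$ and $L=\lfloor\sqrt{|F|}\rfloor$.

(b) For $i=1,\dots,n$, increase $Q_{ii}$ by $1$. The minimum is unchanged exactly when some current minimizer has $x_i=0$. In that case keep the change, which leaves precisely those minimizers. Otherwise undo it, since all current minimizers have $x_i=1$.

(c) Use (a) to compute $\mu_i=\min_{x:\,x_i=0}E_Q(x)-\min_{x:\,x_i=1}E_Q(x)$.

(d) Apply (c) to $Q'=2^nQ+\mathrm{diag}(1,2,\dots,2^{n-1})$. Its energies are integers that are distinct modulo $2^n$, and its unique minimizer also minimizes $E_Q$. Each $\mu_i$ is a nonzero integer, so $x_i^*=\sigma(\mu_i)-\sigma(\mu_i-1)$. ∎

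## 4 Bounding the size from below

Theorem 9(a) uses no structure of the feasible set. We show that no construction of this generality has a smaller exponent, even with arbitrary real weights. We then compare with input-convex networks, in which negative weights may appear only on connections that leave an input.

### 4.1 Setup

We use the counting method of Goldberg and Jerrum [17]. It rests on their form of Warren's theorem: $m\ge k$ polynomials of degree at most $D\ge1$ in $k$ real variables attain at most $(8eDm/k)^k$ sign vectors in $\{-,0,+\}^m$.

The *extension complexity* $\mathrm{xc}(\mathcal P)$ of a polytope is the least number of facets of a polytope that projects onto it. The *virtual extension complexity* $\mathrm{vxc}(\mathcal P)$ is the minimum of $\mathrm{xc}(\mathcal P_1)+\mathrm{xc}(\mathcal P_2)$ over polytopes with $\mathcal P+\mathcal P_1=\mathcal P_2$.

Hertrich and Loho [5] consider networks whose units take the maximum of two linear forms. These include our networks without biases. If $k$ such units compute $c\mapsto\max_{x\in\mathcal P}c\cdot x$, then $\mathrm{vxc}(\mathcal P)\le4k$. If the network is input-convex, then $\mathrm{xc}(\mathcal P)\le2k$ [5, Thms. 4.1 and 3.1].

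For the correlation polytope $\mathrm{COR}_n=\mathrm{conv}\{(x_ix_j)_{i\le j}:x\in\{0,1\}^n\}$, Kaibel and Weltge [18] proved $\mathrm{xc}(\mathrm{COR}_n)\ge1.5^n$.

### 4.2 Evaluation

**Theorem 10.** There is a constant $\gamma>0$ such that the following hold for all large $n$.

(a) At most $2^{2^{n-1}}$ of the $2^{2^n}-1$ nonempty sets $F$ have a network for $E_F^*$ of size at most $\gamma2^{n/2}$.

(b) For each $b$, at most $2^{2^{n-1}}$ of these sets have a network for $E_F^*$ with $b$-bit integer parameters and size at most $\gamma2^n/(b+n)$.

*Proof.* For $a\in\{0,1\}^n$, let $Q^a=\mathrm{diag}(1-2a_1,\dots,1-2a_n)$. Then $E_{Q^a}(x)+\|a\|_1$ is the Hamming distance between $x$ and $a$. So $a\in F$ exactly when $E_F^*(Q^a)+\|a\|_1=0$.

(a) There are $(W+n)^{O(W)}$ network graphs of size at most $W$. Fix one and regard its at most $W$ parameters as variables. For each input $Q^a$ and each guess of which neurons are active, every pre-activation is a polynomial of degree at most $W$. So is the output plus $\|a\|_1$. This gives at most $2^{n+W}W$ polynomials.

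Their signs determine the true activation pattern on each $Q^a$, neuron by neuron in topological order, and hence determine $F$. By Warren's theorem, all networks of size at most $W$ together account for $2^{O(W(W+n))}$ sets. For $W\le\gamma2^{n/2}$ and small $\gamma$, this is at most $2^{2^{n-1}}$.

(b) For $W\le2^n$ there are only $2^{O(W(b+n))}$ networks with $b$-bit parameters, and each accounts for at most one set. ∎

Thus, for almost all feasible sets, the trade-off of Theorem 8 is optimal up to polynomial factors for every $L$.

**Corollary 11.** The function $Q\mapsto\max_xE_Q(x)$ has networks of size $O(1.415^n)$, while every input-convex network for it in the model of [5] has at least $1.5^n/2$ units. Moreover, $\mathrm{vxc}(\mathrm{COR}_n)=O^*(2^{n/2})$, which is exponentially smaller than $\mathrm{xc}(\mathrm{COR}_n)$.

*Proof.* The function equals $-E^*(-Q)$, and the network of Theorem 9(a) has no biases. Apply the three bounds quoted in Sec. 4.1. ∎

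Exponential gaps between these measures are known for polytopes with polynomial-time optimization [19, 6]. We are not aware of an earlier gap for the correlation polytope. Black et al. [19] also prove a square-root bound on the virtual extension complexity of polygons, and counting lower bounds of the form $2^{\Omega(n)}$ for most $0/1$ polytopes.

## 5 Solving QUBO instances with small integer entries

The experiments in [1] draw their entries from a fixed range. At fixed precision, such instances scale to bounded integers. For these, the structure of the full cube lets us go below the exponent $1/2$. We combine packing with Williams's reduction to matrix multiplication [7], arranged so that only one factor of the matrix product is packed.

### 5.1 Setup

Let $Q$ have integer entries with $|Q_{ij}|\le C$, where $C\ge1$ is an integer. Put $d=n(n+1)/2$ and $t=2^{n+1}$, and define
$$Z=\sum_x\prod_{i\le j}t^{\,C-Q_{ij}x_ix_j}=\sum_xt^{\,dC-E_Q(x)}.$$
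Since $t^{dC-E^*(Q)}\le Z<t^{dC-E^*(Q)+1}$, the leading bit of $Z$ determines $E^*(Q)$. Also $Z<t^{2dC+1}$.

Call an integer *short* if it has $\mathrm{poly}(n,C)$ bits. By (1), any value with a known bound can be multiplied by a short integer, given in binary, with size $\mathrm{poly}(n,C)$. Every value below has such a bound, because there are finitely many inputs.

Fix $\tau>\omega$, where $\omega$ is the exponent of matrix multiplication over $\mathbb Q$. Split the variables into three blocks $x^1,x^2,x^3$ of $m=\lfloor n/(3+\tau)\rfloor$ variables each, and a block $z$ containing the rest. Put $N=2^m$ and $L=2^{n-3m}$, so that $L=O(N^\tau)$. Write each summand of $Z$ as
$$A(x^1,x^2)\,B(x^2,x^3,z)\,D(x^1,x^3,z).$$
Here $A$ collects the factors for pairs joining blocks 1 and 2, $B$ those for all other pairs meeting block 2, and $D$ the rest.

Choose distinct short primes $\pi_z>t^{2dC+1}$, one for each value of $z$. They exist by the bound on the $j$-th prime used in Sec. 2.1. Let $\Pi$ be their product.

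Once $x^1,x^2,x^3$ are fixed, each factor $\varphi$ of $B$ or $D$ depends on a set $I$ of at most two positions of $z$. Replace it by
$$\hat\varphi=\sum_{\alpha\in\{0,1\}^I}\varphi(\alpha)\,\psi_{I,\alpha},$$
where the constant $0\le\psi_{I,\alpha}<\Pi$ is congruent to $[z|_I=\alpha]$ modulo each $\pi_z$. This yields $N\times N$ matrices $\hat B$ and $\hat D$ of nonnegative integers. Modulo $\pi_z$, they agree with $B(\cdot,\cdot,z)$ and $D(\cdot,\cdot,z)$.

### 5.2 Evaluation

**Theorem 12.** For every fixed $\tau>\omega$, a network of size $2^{\tau n/(3+\tau)}\,\mathrm{poly}(n,C)$ computes $E^*(Q)$ for all integer $Q$ with $|Q_{ij}|\le C$. For polynomially bounded $C$, size $O(2^{0.442n})$ suffices.

*Proof.* We suppress factors $\mathrm{poly}(n,C)$. Lemma 1 with $q=1$ gives the bits of each $Q_{ij}+C$. Boolean circuits then give the bits of the entries of $A$ and of all values $\varphi(\alpha)$.

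Multiplying a value by $\hat\varphi$ takes at most four multiplications by short integers and four fixed weights. So $\hat B$ is computed with size $O(N^2)$. In the same way, any value can be multiplied by an entry of $\hat D$, one factor at a time.

By the definition of $\omega$, for some fixed $k\ge2$ there is a rational bilinear algorithm for $k\times k$ matrices with at most $k^\tau$ products. Clear its denominators and apply it recursively, padding with zeros. This computes a fixed nonzero integer multiple of $A\hat B$ with $O(N^\tau)$ operations.

In each product, one factor is an integer linear form in the entries of $A$, with coefficients of $O(\log N)$ bits. This factor is short, so we compute it in binary and multiply using (1). Dividing by the fixed multiple takes one weight per entry. We thus obtain, with size $O(N^\tau)$, the nonnegative integer
$$S=\sum_{x^1,x^3}(A\hat B)(x^1,x^3)\,\hat D(x^1,x^3).$$

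Let $Z_z$ be the part of $Z$ in which the last block equals $z$. Then $S\equiv Z_z\pmod{\pi_z}$ and $0\le Z_z<\pi_z$. Both $S$ and $\Pi$ have $L\,\mathrm{poly}(n,C)$ bits.

Reduce $S$ modulo $\Pi$, then modulo the products of the two halves of the primes, and continue down a balanced tree. By Lemma 1, each of the $O(n)$ levels has size $O(L)$. The leaves carry the numbers $Z_z$, and their sum is $Z$. Lemma 1 gives the bits of $Z$, from which a Boolean circuit and one linear output compute $E^*(Q)$.

The total size is $O(N^\tau+L)$, as claimed. Since $\omega<2.372$ [20], we may take $\tau=2.372$, for which $\tau/(3+\tau)<0.4416$. ∎

## 6 Conclusion

We have established four statements. (1) Packed weights let a network search $K$ candidates with size about $\sqrt K$. (2) One network of size $O^*(2^{n/2})$ computes the exact minimum of every real QUBO instance on $n$ variables. (3) This exponent is optimal for general feasible sets, and input-convex networks cannot reach it. (4) Small integer entries allow the exponent $0.442$.

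The exponent $1/2$ is also that of quantum minimum finding [21], so networks can match this quantum search bound in their number of parameters. They pay for it in precision. The smallest networks of Theorem 9 are deep and have weights of $O^*(2^{n/2})$ bits. They give no faster algorithm on digital hardware and no improvement for networks restricted to small weights. We also make no claim that training would find them.

Three questions remain open:

- Theorem 10 does not apply to the particular set $F=\{0,1\}^n$. Can an exponent below $1/2$, as in Theorem 12, be reached for real entries?
- How much of the saving survives when the depth is polynomial?
- For unconstrained QUBO, can size $O^*(2^{n/2})$ be reached with weights of polynomial length?
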